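\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bfseries Sharp coverage of adaptive empirical Bayesian smoothing splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider smoothing splines whose order and smoothing parameter jointly maximise the marginal likelihood.
For every regression function of Sobolev smoothness $\beta>1/2$, we describe the loss and the radius of the credible ball to first order.
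This yields the exact inflation factor needed for coverage, and honest coverage of polished-tail functions with no upper bound on the smoothness.
We then drop the polished-tail condition.
On a logarithmic scale, the ball inflated by $L\ge1$ misses a fixed non-polynomial function for at most a fraction $(1+L^{-2})/(2\beta+1)$ of all sample sizes, with equality for a generic function.
For any fully adaptive confidence ball this fraction is generically at least $1/(4\beta+1)$.
A correction of the radius attains that bound for all $\beta$ at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe
\begin{equation}\label{eq:model}
Y_i=f(x_i)+\sigma\xi_i,\qquad x_i=(2i-1)/(2n),\quad i=1,\dots,n,
\end{equation}
with independent standard Gaussian errors $\xi_i$ and unknown $f$ and $\sigma>0$.
We assume that $f$ lies in the usual $L_2$-Sobolev space $\W_\beta$ on $[0,1]$, for some unknown $\beta>1/2$, and write $\W_\beta(M)$ for the ball of radius $M$ in its norm.
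Further, $\|\cdot\|$ is the norm of $L_2[0,1]$, $\|g\|_n^2=n^{-1}\sum_ig(x_i)^2$, and $\mathcal P_q$ is the space of polynomials of degree less than $q$.

The smoothing spline of order $q\in\mathbb N$ minimises
\begin{equation}\label{eq:spline}
\frac1n\sum_{i=1}^n\{Y_i-g(x_i)\}^2+\lambda\|g^{(q)}\|^2,\qquad g\in\W_q.
\end{equation}
It is a posterior mean \citep{KW}, so $\lambda$ can be chosen by maximising a marginal likelihood \citep{Wahba}.
\citet{SK} proposed to choose $q$ in the same way.
Their coverage theorem (Theorem~3 in the arXiv version) states that the resulting credible ball, inflated by a large constant, is an honest confidence set of minimax size.
It has two restrictions: the smoothness must lie in a bounded interval, and $f$ must have a polished tail.

Such restrictions are the rule in this area.
\citet{SVZa} introduced the polished-tail condition in the white noise model and proved coverage for a bounded range of prior regularities.
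For a growing range, their inflation factor is exponential in the largest regularity.
They also constructed functions that are missed along a subsequence of sample sizes; see also \citet{SVZb}.
\citet{SV} treated regression with a prior of fixed order and estimated scale, for which adaptation stops at that order.
\citet{Belitser} allowed all smoothness levels under a weaker condition, the excessive bias restriction, using a specially designed posterior in the white noise model.
Sieve priors are covered by \citet{RS20}.
All these coverage results require a condition on the tail of $f$ and a sufficiently large inflation factor.
Contraction rates need no such condition; see \citet{RS17}, and \citet{AS} for the joint choice of scale and regularity.

On the frequentist side, risk estimation gives honest balls that adapt to smoothness between $\beta$ and $2\beta$ \citep{JL,CL,RV}.
\citet{NS} adapt over wider ranges under a nearly minimal self-similarity condition.
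In density estimation, \citet[Theorem~4]{BN} showed that a ball which adapts beyond $2\beta$ cannot cover every fixed $f\in\W_\beta$ for all large $n$.

We ask what remains of the coverage theorem when its restrictions are removed.
For which functions, and with which inflation factor, does the ball cover for all large $n$?
For the other functions, how often does it fail, and could another procedure fail less often?
We answer these questions with exact constants.
We are not aware of earlier results on the frequency of failure.
The key is a concave function $\Phi_f$ such that, with $u=n/\sigma^2$ and a suitably normalised radius,
\[
\text{squared error}\approx\Phi_f'(u),\qquad
\text{squared error}+\text{squared radius}\approx\Phi_f(u)/u .
\]
Coverage therefore fails only where $\Phi_f$ grows quickly, and smoothness limits its total growth.

Section~\ref{sec:eb} defines the estimator, and Section~\ref{sec:asymp} makes the display above precise.
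Section~\ref{sec:cover} treats coverage, with and without polished tails.
Section~\ref{sec:compare} compares the credible ball with all other adaptive balls and constructs an optimal one.
Conclusions are in Section~\ref{sec:concl} and all proofs in Section~\ref{sec:proofs}.

\section{The empirical Bayes procedure}\label{sec:eb}

It is convenient to write $\lambda=(\pi m)^{-2q}$, so that $m$ is roughly the effective dimension.
At the design points the minimiser of \eqref{eq:spline} equals $\bS\bY$, for a symmetric matrix $\bS=\bS_{m,q}$.
Its orthonormal eigenvectors, the Demmler--Reinsch basis of order $q$, do not depend on $m$.
Its eigenvalues are
\[
\{1+(\omega_{q,i}/m)^{2q}\}^{-1},\qquad
0=\omega_{q,1}=\dots=\omega_{q,q}<\omega_{q,q+1}\le\dots\le\omega_{q,n}.
\]
Let $B_{q,1},\dots,B_{q,n}$ be the coordinates of $\bff=(f(x_1),\dots,f(x_n))^T$ in this basis.

We use the marginal log-likelihood of \citet{SK},
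\[
\ell_n(m,q)=-\frac n2\log\{\bY^T(\bI-\bS)\bY\}+\frac12\log|\bI-\bS|_+,
\]
where $|\cdot|_+$ is the product of the non-zero eigenvalues.
Put
\[
\Theta=\{(m,q)\in\mathbb R\times\mathbb N:m\ge q^2\},\qquad
\Theta_n=\{(m,q)\in\Theta:qm\le\sqrt n\},
\]
and let $(\hat m,\hat q)$ be a measurable maximiser of $\ell_n$ over $\Theta_n$.
The constraint $m\ge q^2$ keeps the unpenalised polynomial part of the fit small relative to the rest.
\citet{SK} search over a different range and pass to real $q$ through an approximation of the eigenvalues.
We keep $q$ an integer and work with the exact splines.

Let $\hat f$ be the spline selected in this way, and $\hat\sigma^2=n^{-1}\bY^T(\bI-\bS_{\hat m,\hat q})\bY$.
Fix $\alpha\in(0,1)$, and let $r_n^2(m,q)$ be the $(1-\alpha)$-quantile of $\bm Z^T\bS\bm Z/\chi_n^2$, with $\bm Z\sim N(\bm0,\bI)$ independent of the chi-squared variable.
The $\|\cdot\|_n$-ball around $\hat f$ of radius $\hat\sigma r_n(\hat m,\hat q)$ has posterior probability $1-\alpha$ \citep{SK}.
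We study
\begin{equation}\label{eq:ball}
\hat{\mathcal C}_n(L)=\{g:\|g-\hat f\|_n\le L\hat R_n\},\qquad
\hat R_n^2=(2\hat q-1)\,\hat\sigma^2r_n^2(\hat m,\hat q).
\end{equation}
The factor $2\hat q-1$ is new, and it makes the results below uniform in the order.
If the order is bounded, it can be absorbed into $L$.

\section{Asymptotics of the loss and the radius}\label{sec:asymp}

For $f\in L_2$ and $u>0$ define
\begin{align}
K_q(f,m)&=\inf_{g\in\W_q}\big\{\|f-g\|^2+(\pi m)^{-2q}\|g^{(q)}\|^2\big\},\notag\\
\Phi_f(u)&=\inf_{(m,q)\in\Theta}\big\{c_qm+uK_q(f,m)\big\},\label{eq:Phi}
\end{align}
where
\[
c_q=(2q-1)\kappa_q,\qquad \kappa_q=\frac{\pi/(2q)}{\sin\{\pi/(2q)\}}\in(1,\pi/2].
\]
Being an infimum of affine functions, $\Phi_f$ is concave and non-decreasing, and $\Phi_f\ge1$.
It tends to infinity unless $f$ is a polynomial; see \eqref{eq:Klower}.
The standard bound for $K$-functionals \citep[Chapter~6]{DL} states that $K_q(f,m)\le C_{q,\beta}M^2m^{-2\beta}$ for $f\in\W_\beta(M)$, $q\ge\beta$ and $m\ge1$.
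Hence
\begin{equation}\label{eq:Phibound}
\sup_{f\in\W_\beta(M)}\Phi_f(u)\le C_{\beta,M}\,u^{1/(2\beta+1)},\qquad u\ge1.
\end{equation}
We measure the local growth of $\Phi_f$ by
\begin{equation}\label{eq:s}
s_f(u,\delta)=\frac{\Phi_f\{(1+\delta)u\}-\Phi_f(u)}{\delta\,\Phi_f(u)}\in[0,1],\qquad 0<|\delta|<1.
\end{equation}
As $\delta\to0$ this tends to $u\Phi_f'(u)/\Phi_f(u)$, wherever the derivative exists.

\begin{theorem}\label{th:main}
Let $\beta>1/2$, $M,\sigma>0$ and $\delta,\eps,\gamma\in(0,1)$.
There are $C$ and $n_0$ such that, for all $n\ge n_0$ and $f\in\W_\beta(M)$, the following hold with $u=n/\sigma^2$ and probability at least $1-\gamma$:
\begin{gather}
\big|u\|\hat f-f\|_n^2+u\hat R_n^2-\Phi_f(u)\big|\le\eps\Phi_f(u)+C,\label{eq:sum}\\
\{s_f(u,\delta)-\eps\}\Phi_f(u)-C\le u\|\hat f-f\|_n^2\le\{s_f(u,-\delta)+\eps\}\Phi_f(u)+C.\label{eq:loss}
\end{gather}
\end{theorem}

Statement \eqref{eq:loss} resembles the identity between the derivative of mutual information and the minimum mean squared error \citep{GSV}.
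That identity is an average over a correctly specified prior.
Here $f$ is fixed, and the relation holds because the hyper-parameters are estimated.

\section{Credible balls as adaptive confidence sets}\label{sec:cover}

Put $s_L=L^2/(1+L^2)$.
The ball \eqref{eq:ball} contains $f$ precisely when $\|\hat f-f\|_n^2\le s_L(\|\hat f-f\|_n^2+\hat R_n^2)$.
So Theorem~\ref{th:main} has the following consequence for a fixed non-polynomial $f\in\W_\beta$ and a fixed $\delta\in(0,1)$.
Along any sequence of sample sizes tending to infinity,
\begin{equation}\label{eq:dich}
\PP_f\{f\in\hat{\mathcal C}_n(L)\}\to
\begin{cases}
1&\text{if }\limsup s_f(n/\sigma^2,-\delta)<s_L,\\
0&\text{if }\liminf s_f(n/\sigma^2,\delta)>s_L.
\end{cases}
\end{equation}

\subsection{Coverage for all large sample sizes}

Fix $L_0\ge1$ and integers $N_0\ge1$, $\rho\ge2$.
Let $\mathcal M_n$ be the set of functions that satisfy the polished-tail condition in the basis of each order $q\le n^{1/6}$:
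\begin{equation}\label{eq:pt}
\sum_{i=j}^nB_{q,i}^2\le L_0\sum_{i=j}^{\rho j}B_{q,i}^2,\qquad\max(N_0,q+1)\le j\le n/\rho.
\end{equation}
With $\Phi_f'$ the right derivative, let $\bar s_f=\limsup_{u\to\infty}u\Phi_f'(u)/\Phi_f(u)$.

\begin{theorem}\label{th:honest}
Let $\beta>1/2$ and $M>0$ be arbitrary.
\begin{enumerate}
\item[(a)] For some $C$, depending on $\beta$, $M$ and $\sigma$,
\begin{equation}\label{eq:size}
\inf_{f\in\W_\beta(M)}\PP_f\big\{\hat R_n+\|\hat f-f\|_n\le Cn^{-\beta/(2\beta+1)}\big\}\to1.
\end{equation}
\item[(b)] There is $L_*\ge1$, depending only on $L_0$, $N_0$ and $\rho$, such that for every sequence $a_n\to\infty$
\[
\inf_{f\in\W_\beta(M)\cap\mathcal M_n}\PP_f\big\{\|\hat f-f\|_n^2\le L_*^2\hat R_n^2+a_n/n\big\}\to1.
\]
For each $\gamma>0$ there is also $L$ such that $\hat{\mathcal C}_n(L)$ has coverage at least $1-\gamma$ over this class, for all large $n$.
\item[(c)] Let $f\in\W_\beta$ not be a polynomial.
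If $s_L>\bar s_f$, then $\PP_f\{f\in\hat{\mathcal C}_n(L)\}\to1$.
If $s_L<\bar s_f$, then $\liminf_n\PP_f\{f\in\hat{\mathcal C}_n(L)\}=0$.
\end{enumerate}
\end{theorem}

By (a) and (b), a single procedure with a single constant $L_*$ serves all smoothness levels.
The term $a_n/n$ is there for functions, such as polynomials, for which $\Phi_f$ stays bounded and the problem is in effect parametric.

By (c), some inflation factor gives coverage tending to one if and only if $\bar s_f<1$.
The critical factor is $\{\bar s_f/(1-\bar s_f)\}^{1/2}$.
For example, if $\Phi_f$ is regularly varying with index $1/(2\beta+1)$, it equals $(2\beta)^{-1/2}<1$.
The condition $\bar s_f<1$ involves no basis and plays the role of the excessive bias restriction of \citet{Belitser}.
It has a uniform version: by Theorem~\ref{th:main}, part (b) also holds with $\mathcal M_n$ replaced by $\{f:s_f(n/\sigma^2,-\delta)\le s_0\}$, for any $L_*$ with $s_{L_*}>s_0$.

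The proofs of Theorems~\ref{th:main} and~\ref{th:honest} are unchanged if $q$ is confined, in $\Theta$, to a non-empty subset of $\mathbb N$.
Then \eqref{eq:size} holds for $\beta$ up to the largest order allowed.
This includes the classical spline of fixed order.

\subsection{Coverage without polished tails}

For a sequence $\mathcal C=(\mathcal C_n)$ of confidence sets, define the \emph{failure rate} at $f$ by
\[
\Delta_f(\mathcal C)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n\,\PP_f(f\notin\mathcal C_n).
\]
This average gives the same weight to each order of magnitude of the sample size.
We say that a property holds for \emph{generic} $f\in\W_\beta$ if it holds on a countable intersection of dense open sets.
By Baire's theorem, every ball $\W_\beta(M)$ then contains functions with that property.

\begin{theorem}\label{th:rate}
Let $\beta>1/2$ and $L\ge1$. Every $f\in\W_\beta$ that is not a polynomial satisfies
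\[
\Delta_f\{\hat{\mathcal C}(L)\}\le\frac{1+L^{-2}}{2\beta+1}.
\]
Equality holds for generic $f\in\W_\beta$.
\end{theorem}

For instance, $\hat{\mathcal C}_n(2)$ covers any non-polynomial $f\in\W_2$ for at least three quarters of the sample sizes, in this sense.
However large $L$ is, the worst-case failure rate stays above $1/(2\beta+1)$.

\section{Comparison with other adaptive confidence sets}\label{sec:compare}

We now determine the smallest failure rate that is compatible with adaptation.
To attain it, we enlarge the radius by an estimate of the bias that the likelihood overlooks.
The idea of estimating the risk comes from \citet{JL}, \citet{CL} and \citet{RV}.
\citet{NS} compute such an estimate at a data-driven, undersmoothed resolution, and we do likewise. Put
\[
p(m,q)=q^2\sqrt m\,\log(em),\qquad V(m,q)=\bY^T(\bI-\bS_{m,q})\bY+\hat\sigma^2\tr\bS_{m,q}.
\]
Let $(\tilde m,\tilde q)$ minimise $V+\hat\sigma^2p$ over $\tilde\Theta_n=\{(m,q)\in\Theta:p(m,q)\le n^{1/3}\}$.
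Let $\tilde{\mathcal C}_n(L)$ be the ball with the same centre $\hat f$ and with squared radius
\[
\tilde R_n^2=L^2\hat R_n^2+\frac2n\big\{V(\hat m,\hat q)-V(\tilde m,\tilde q)\big\}_+
+\frac{\log n}n\,\hat\sigma^2p(\tilde m,\tilde q).
\]

\begin{theorem}\label{th:opt}
Let $\beta>1/2$.
\begin{enumerate}
\item[(a)] Let $\mathcal C_n=\{g:\|g-T_n\|_n\le R_n\}$ be any balls with measurable centres and radii.
Suppose that $\PP_P(R_n>n^{-1/2+\eps})\to0$ for every polynomial regression function $P$ and every $\eps>0$.
Then
\[
\Delta_f(\mathcal C)\ge\frac1{4\beta+1}\qquad\text{for generic }f\in\W_\beta.
\]
\item[(b)] For any $L\ge1$,
\[
\Delta_f\{\tilde{\mathcal C}(L)\}\le\frac1{4\beta+1}\qquad\text{for every }f\in\W_\beta.
\]
The radius $\tilde R_n$ satisfies \eqref{eq:size} in place of $\hat R_n$, with $C$ depending also on $L$.
If $L\ge L_*$, the coverage of $\tilde{\mathcal C}_n(L)$ tends to one uniformly over $\W_\beta(M)\cap\mathcal M_n$.
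\end{enumerate}
\end{theorem}

The hypothesis in (a) holds for every ball whose radius has the minimax order at all smoothness levels.
For such balls, (a) quantifies the failure found by \citet{BN}, and (b) shows that the constant is exact.
The construction in (b) does not use $\beta$.

\section{Conclusions}\label{sec:concl}

The loss of the adaptive empirical Bayesian smoothing spline, and the coverage of its credible ball, are governed by the growth of $\Phi_f$.
Once the radius is scaled by $(2\hat q-1)^{1/2}$, no upper bound on the smoothness is needed.
Without a condition on the tail, no fully adaptive ball covers every function for all large $n$, or even for a set of $n$ of logarithmic density one.
The corrected ball has minimax size, is honest for polished tails, and has the smallest possible worst-case failure rate.

The failure rates are statements about a fixed $f$, and they do not tell the user which sample sizes are the bad ones.
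We have not treated the critical case $s_L=\bar s_f$, fractional orders or non-uniform designs, and we make no claim about the convergence of $\hat q$.

\section{Technical results and proofs}\label{sec:proofs}

We take $\sigma=1$. This loses nothing, because our procedures are scale equivariant and $\Phi_{f/\sigma}(n)=\Phi_f(n/\sigma^2)$.
The sample size is assumed large, $|\cdot|$ is the Euclidean norm, and the constants $c,C>0$ may change from line to line.
We write
\[
A=A(m,q)=\bff^T(\bI-\bS)\bff=n\min_g\big\{\|f-g\|_n^2+(\pi m)^{-2q}\|g^{(q)}\|^2\big\}.
\]
In terms of $t=2q\log m$ we have $d\bS/dt=\bS(\bI-\bS)$.

\subsection{Demmler--Reinsch eigenvalues}

The asymptotics for fixed $q$ are due to \citet{Speckman}.
We need bounds that are uniform in $q$, and obtain them by comparison with periodic splines, whose spectrum is classical \citep{CW}.

\begin{lemma}\label{lem:eig}
Let $(m,q)\in\Theta$ and $m\le n^{2/3}$. Then $\omega_{q,q+1}\ge1/\pi$, and
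\begin{equation}\label{eq:omega}
\frac2\pi(i-q-1)\le\frac{2n}\pi\sin\frac{\pi(i-q-1)}{2n}\le\omega_{q,i}\le i,\qquad q<i\le n.
\end{equation}
Each of $\tr\bS$, $-(2q)^{-1}\log|\bI-\bS|_+$ and $nr_n^2(m,q)$ equals $\kappa_qm+O(m^{3/4})$, and $nr_n^2(m,q)\ge c$.
The constants depend on $\alpha$ only.
\end{lemma}

\begin{proof}
For $\bm v\in\mathbb R^n$, let $\Omega(\bm v)$ be the minimum of $\|g^{(q)}\|^2$ over $g\in\W_q$ with $g(x_i)=v_i$.
The eigenvalues of this quadratic form relative to $\|\cdot\|_n^2$ are $(\pi\omega_{q,i})^{2q}$.
Every $g\in\W_q$ is uniformly within $\|g^{(q)}\|$ of its Taylor polynomial in $\mathcal P_q$, so $\pi\omega_{q,q+1}\ge1$.

Let $\Omega^\circ\ge\Omega$ be the same minimum over $1$-periodic $g$.
The two forms agree whenever the minimiser for $\Omega$ satisfies $g^{(j)}(0)=g^{(j)}(1)$ for $0\le j<q$.
These are $q$ linear conditions on $\bm v$.
By the minimax principle, the $i$th eigenvalue of $\Omega$ lies between the $(i-q)$th and the $i$th eigenvalues of $\Omega^\circ$.
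The form $\Omega^\circ$ is diagonal in the discrete Fourier basis, with eigenvalues $\nu_0=0$ and
\[
\nu_k=\Big[\sum_{l\in\mathbb Z}\{2\pi(k+ln)\}^{-2q}\Big]^{-1},\qquad -n/2<k\le n/2,\ k\ne0.
\]
Since $\sum_l\{2\pi(k+ln)\}^{-2}=\{2n\sin(\pi k/n)\}^{-2}$, we have
\[
2n\sin(\pi|k|/n)\le\nu_k^{1/(2q)}\le2\pi|k|.
\]
Both bounds increase with $|k|$, so the $i$th smallest eigenvalue obeys them with $|k|=\lfloor i/2\rfloor$.
This gives \eqref{eq:omega}.

Let $F(x)$ be $(1+x^{2q})^{-1}$ or $(2q)^{-1}\log(1+x^{-2q})$.
In both cases $F$ is decreasing and $\int_0^\infty F=\kappa_q$.
Also $F(x)\le1+\log(1/x)$ for $x\le1$, and $F(x)\le x^{-2}$ for $x\ge1$.
Put $\Sigma=\sum_{i>q}F(\omega_{q,i}/m)$. From $\omega_{q,i}\le i$,
\[
\Sigma\ge m\int_{(q+1)/m}^{n/m}F\ge\kappa_qm-Cq\log(em)-m^2/n.
\]
For the upper bound put $j=i-q-1$.
The term $j=0$ is at most $1+\log(\pi m)$.
For $1\le j\le\sqrt{nm}$ we have $\omega_{q,i}\ge j\{1-m/(2n)\}$, so these terms sum to at most $\kappa_qm(1+m/n)$.
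For larger $j$ we have $\omega_{q,i}\ge2j/\pi\ge m$, and the terms sum to $O(m\sqrt{m/n})$.
As $q\le\sqrt m$ and $n\ge m^{3/2}$, it follows that $\Sigma=\kappa_qm+O(m^{3/4})$.
This settles the trace and the determinant.

Finally, Chebyshev's inequality gives $nr_n^2=\tr\bS+O(\sqrt{\tr\bS})$.
The bound $nr_n^2\ge c$ holds because $\bS$ has an eigenvalue equal to one.
\end{proof}

\subsection{Auxiliary lemmas}

On an interval $J$ of length $\ell$, write $g=P+R$, where $P\in\mathcal P_q$ is the Taylor polynomial at the left endpoint.
Young's inequality gives, in the norm of $L_2(J)$,
\begin{equation}\label{eq:taylor}
\|R\|_J\le\frac{\ell^q}{q!}\|g^{(q)}\|_J,\qquad\|R'\|_J\le\frac{\ell^{q-1}}{(q-1)!}\|g^{(q)}\|_J.
\end{equation}
Therefore, for $(m,q)\in\Theta$ and any $J\subset[0,1]$ of length $q/(e\pi m)$,
\begin{equation}\label{eq:Klower}
2K_q(f,m)\ge(\pi m)^{-2q}\dist(f,\mathcal P_q)^2,\qquad 2K_q(f,m)\ge\dist_J(f,\mathcal P_q)^2,
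\end{equation}
with distances in $L_2[0,1]$ and $L_2(J)$.
Note also that $K_q(\cdot,m)^{1/2}$ is a seminorm bounded by $\|\cdot\|$.

\begin{lemma}\label{lem:disc}
Let $f\in\W_\beta(M)$, $(m,q)\in\Theta$ and $q^2m\le n^{2/3}$. For every $\eps>0$,
\[
|A-nK_q(f,m)|\le\eps A+C_{\eps,\beta,M}(1+q^4m^2/n).
\]
\end{lemma}

\begin{proof}
We may assume $\beta\le1$.
Let $\bar g$ be the step function equal to $g(x_i)$ on the $i$th cell of length $1/n$, so that $\|\bar g\|=\|g\|_n$.
Sobolev's embedding, rescaled to each cell, gives $\|f-\bar f\|\le CMn^{-\beta}$ and $\|g-\bar g\|\le\|g'\|/n$.

Put $\mathcal N(g)=(\|g\|^2+\lambda\|g^{(q)}\|^2)^{1/2}$, and cut $[0,1]$ into $\lceil\pi m\rceil$ equal intervals.
On each, apply \eqref{eq:taylor} and Markov's inequality $\|P'\|_J\le Cq^2\ell^{-1}\|P\|_J$ \citep{HST}.
Summing the squares yields $\|g'\|\le Cq^2m\,\mathcal N(g)$, and so
\begin{equation}\label{eq:step}
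\|g-\bar g\|\le Cq^2mn^{-1}\mathcal N(g).
\end{equation}
Comparison with $g=0$ shows that the minimiser defining $K_q(f,m)$ has $\mathcal N(g)\le2\|f\|$.
The minimiser defining $A$ satisfies the same bound with $\|\cdot\|_n$ in place of $\|\cdot\|$ for $f$ and $g$.
Since $q^2m/n\to0$, \eqref{eq:step} then gives $\mathcal N(g)\le CM$ for it too.
Insert each minimiser into the other problem, and use
$\big|\|f-g\|-\|f-g\|_n\big|\le\|f-\bar f\|+\|g-\bar g\|$.
The result is
\[
\big|\sqrt A-\sqrt{nK_q(f,m)}\big|\le CM(n^{1/2-\beta}+q^2m/\sqrt n),
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:noise}
Put $p_0=\sqrt{qm}\log(eqm)$.
For $\eps,\gamma\in(0,1)$ there is $C$, not depending on $n$ or $f$, such that with probability at least $1-\gamma$
\[
|\bff^T(\bI-\bS)\bxi|+|\bxi^T\bS\bxi-\tr\bS|\le\eps(p_0+A)+C
\]
for all $(m,q)\in\Theta$ with $m\le n^{2/3}$.
\end{lemma}

\begin{proof}
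Let $X$ be either of the two centred forms, regarded as a function of $t=2q\log m$.
By Lemma~\ref{lem:eig}, both $X$ and $dX/dt$ have fourth moment at most $C(m+A)^2$.
For each $q$, cut the range of $t$ into cells of length at most one, with left endpoints $m_j=q^2e^{j/(2q)}$, $j\ge0$.
Within a cell, $m$, $p_0$ and $A$ vary by bounded factors, and $\sup|X|$ is at most the initial value of $|X|$ plus $\int|dX/dt|\,dt$.
By Markov's inequality, the probability that $|X|>\eps(p_0+A)/2+x$ somewhere in the cell is at most
\[
\frac{C_\eps(m+A)^2}{(p_0+A+x)^4}\le C_\eps\Big\{\frac{m^2}{(p_0+x)^4}+\frac1{(p_0+x)^2}\Big\},
\]
evaluated at $m=m_j$.
At $x=0$ the sum of these bounds over $j$ is at most $C_\eps\{q^{-1}\log^{-3}(eq)+q^{-2}\}$, which is summable in $q$.
By dominated convergence, the sum over all cells tends to zero as $x\to\infty$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\Phi:(0,\infty)\to[1,\infty)$ be concave and non-decreasing, with $\Phi(u)\le u^{\tau+o(1)}$ as $u\to\infty$.
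Define $s$ from $\Phi$ as in \eqref{eq:s}. For $\delta,s_0\in(0,1)$,
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{1\{s(n,-\delta)>s_0\}}n\le\frac\tau{s_0}\cdot\frac{-\log(1-\delta)}\delta.
\]
\end{lemma}

\begin{proof}
The function $\varphi(y)=\log\Phi(e^y)$ is non-decreasing and $1$-Lipschitz.
Put $y_0=-\log(1-\delta)$ and $\psi(y)=\varphi(y)-\varphi(y-y_0)$.
Then $\delta s(e^y,-\delta)=1-e^{-\psi(y)}\le\psi(y)$.
Since $\psi$ is bounded and Lipschitz,
\[
\delta\sum_{n\le N}\frac{s(n,-\delta)}n\le\int_0^{\log N}\psi(y)\,dy+O(1)\le y_0\log\Phi(N)+O(1).
\]
The claim follows from $1\{s>s_0\}\le s/s_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Put $G=c_qm$ and $H=G+A$, and note that $qm\le G\le\pi qm$.
A hat denotes evaluation at $(\hat m,\hat q)$.
We write $X\doteq X'$ if, for all $\eps,\gamma>0$, there is $C$ such that for large $n$ and all $f\in\W_\beta(M)$, with probability at least $1-\gamma$,
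\[
|X-X'|\le\eps H+C\quad\text{throughout }\Theta_n.
\]
For quantities with a hat, the bound is $\eps\hat H+C$.
Inequalities below that involve $\eps$ and $C$ are meant in the same sense.

On $\Theta$, each of $q$, $qm^{3/4}$ and $p_0$ is at most $\eps qm+C_\eps$.
On $\Theta_n$ we have $q\le n^{1/6}$, so $q^2m\le n^{2/3}$ and $q^4m^2/n\le n^{-1/6}qm$.
Lemma~\ref{lem:disc} thus gives $A\doteq nK_q(f,m)$.
By \eqref{eq:Phibound}, $\Phi_f(n)=o(\sqrt n)$, so the infimum defining $\Phi_f(n)$ may be taken over $\Theta_n$.
Hence $H_*=\min_{\Theta_n}H$ satisfies
\begin{equation}\label{eq:Hstar}
|H_*-\Phi_f(n)|\le\eps\Phi_f(n)+C.
\end{equation}

\emph{The maximiser.}
By Lemma~\ref{lem:noise},
\begin{equation}\label{eq:Z}
U:=\bY^T(\bI-\bS)\bY-|\bxi|^2=A+2\bff^T(\bI-\bS)\bxi-\bxi^T\bS\bxi\doteq A-\tr\bS.
\end{equation}
The pair $(\hat m,\hat q)$ minimises
\[
\Lambda=n\log(1+U/|\bxi|^2)-\log|\bI-\bS|_+,
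\]
and $|\bxi|^2=n+O_P(\sqrt n)$.
Where $A\le n^{3/4}$ we have $U=O(n^{3/4})$, so the first term of $\Lambda$ is $U\{1+o(1)\}$.
At those points Lemma~\ref{lem:eig} gives
\[
\Lambda\doteq A-\kappa_qm+2q\kappa_qm=H.
\]
Where $A>n^{3/4}$ we have $U\ge A/2$ and $\Lambda\ge n^{3/4}/3$.
Since $H_*=o(\sqrt n)$, the minimum is not attained there. Therefore
\begin{equation}\label{eq:near}
H_*\le\hat H\le(1+\eps)H_*+C.
\end{equation}
In particular $\hat q\hat m=o(\sqrt n)$, so the constraint $qm\le\sqrt n$ is not active.
By \eqref{eq:Z}, $\hat\sigma^2=1+O_P(n^{-1/2})$.
Lemma~\ref{lem:eig} now gives
\begin{equation}\label{eq:rad}
n\hat R_n^2\doteq\hat G.
\end{equation}

\emph{The loss.}
Expanding the squares gives the identity
\[
|\bS\bY-\bff|^2=A+\bxi^T\bS\bxi-\bY^T\bS(\bI-\bS)\bY.
\]
At $(\hat m,\hat q)$ we have
\[
d\Lambda/dt=\tr\bS-q-\bY^T\bS(\bI-\bS)\bY/\hat\sigma^2.
\]
If $\hat m>\hat q^2$, this derivative vanishes, so $\bY^T\bS(\bI-\bS)\bY\doteq\tr\bS$.
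If $\hat m=\hat q^2$, it is non-negative, so $0\le\bY^T\bS(\bI-\bS)\bY\le\hat\sigma^2\tr\bS$.
In this second case $\tr\bS\le C(\hat q\hat m)^{2/3}\doteq0$, and the same relation holds.
With Lemma~\ref{lem:noise} we conclude that
\begin{equation}\label{eq:lossA}
n\|\hat f-f\|_n^2\doteq\hat A\doteq n\hat K,\qquad\hat K=K_{\hat q}(f,\hat m).
\end{equation}

\emph{The growth of $\Phi_f$.}
By \eqref{eq:Hstar} and \eqref{eq:near}, $\hat G+n\hat K\doteq\Phi_f(n)$, and $\hat H$ may be replaced by $\Phi_f(n)$ in all error terms.
Adding \eqref{eq:rad} and \eqref{eq:lossA} proves \eqref{eq:sum}.
By the definition of $\Phi_f$,
\begin{equation}\label{eq:envelope}
\Phi_f\{(1\pm\delta)n\}\le\hat G+(1\pm\delta)n\hat K\doteq\Phi_f(n)\pm\delta n\hat K.
\end{equation}
Dividing by $\delta$ and using \eqref{eq:lossA} proves \eqref{eq:loss}.\qed

\subsection{Proof of Theorem~\ref{th:honest}}

Part (a) follows from \eqref{eq:sum} and \eqref{eq:Phibound}.

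For (b) we first find $D=D(L_0,N_0,\rho)$ such that
\begin{equation}\label{eq:half}
A(Dm,q)\le A(m,q)/2,\qquad(m,q)\in\Theta_n,\ f\in\mathcal M_n.
\end{equation}
Put $T(j)=\sum_{i\ge j}B_{q,i}^2$ and $j_0=\lceil(N_0+3)m\rceil$.
By \eqref{eq:omega}, $\omega_{q,i}\ge m$ for $i\ge j_0$, so $T(j_0)\le2A(m,q)$.
By \eqref{eq:pt}, $T\{(\rho+1)j\}\le(1-1/L_0)T(j)$ for all $j\ge j_0$; for $j>n/\rho$ the left side is zero.
Choose $k\ge1$ with $(1-1/L_0)^k\le1/8$, and put $j_1=(\rho+1)^kj_0$.
Then $T(j_1)\le A(m,q)/4$, and $j_1\le D_0m$ with $D_0=(\rho+1)^k(N_0+4)$.
Take $D=3D_0$.
For $q<i<j_1$ we have $x=\omega_{q,i}/m\le D_0$.
Passing from $m$ to $Dm$ multiplies the $i$th eigenvalue of $\bI-\bS$ by
\[
\frac{1+x^{2q}}{D^{2q}+x^{2q}}\le2\cdot3^{-2q}<\frac14.
\]
So the indices below $j_1$, and the remaining ones, each contribute at most $A(m,q)/4$ to $A(Dm,q)$.
This proves \eqref{eq:half}.

Since $\hat q\hat m=o(\sqrt n)$, the pair $(D\hat m,\hat q)$ is in $\Theta_n$.
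So \eqref{eq:near} with $\eps=1/2$ gives
$\hat G+\hat A\le\frac32(D\hat G+\hat A/2)+C$, and hence $\hat A\le6D\hat G+C$.
By \eqref{eq:rad} and \eqref{eq:lossA}, with probability at least $1-\gamma$,
\[
n\|\hat f-f\|_n^2\le8D\,n\hat R_n^2+C_\gamma.
\]
The first claim follows with $L_*^2=8D$.
The second follows because $n\hat R_n^2\ge c\hat\sigma^2$, by Lemma~\ref{lem:eig}.

For (c), suppose first that $\bar s_f<s^*<s_L$.
For large $n$ we then have $\Phi_f\{(1-\delta)n\}\ge(1-\delta)^{s^*}\Phi_f(n)$.
Thus $s_f(n,-\delta)\le\{1-(1-\delta)^{s^*}\}/\delta$, which is below $s_L$ for small $\delta$, and \eqref{eq:dich} applies.
If $\bar s_f>s_L$, take $v_j\to\infty$ along which the upper limit is attained, and $n_j=\lfloor v_j/(1+\delta)\rfloor$.
By concavity,
\[
s_f(n_j,\delta)\ge n_j\Phi_f'(v_j)/\Phi_f(v_j)\to\bar s_f/(1+\delta).
\]
The limit exceeds $s_L$ for small $\delta$, and \eqref{eq:dich} applies again.\qed

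\subsection{Proof of Theorem~\ref{th:rate}}

\subsubsection{The upper bound}

Fix $s_0<s_L$ and $\delta\in(0,1)$.
By \eqref{eq:dich}, the coverage tends to one along the $n$ with $s_f(n,-\delta)\le s_0$.
Lemma~\ref{lem:growth}, with $\tau=1/(2\beta+1)$, bounds the contribution of the other $n$.
Letting $\delta\downarrow0$ and $s_0\uparrow s_L$ gives the bound $\tau/s_L$, as claimed.

\subsubsection{A homogeneous function}

Fix $s_1\in(s_L,1)$ and define $b$ by $s_1=1/(2b+1)$. As $L\ge1$, we have $0<b<1/2$.
Let $h(x)=|x-1/2|^{b-1/2}$, which is in $L_2$. We need three facts about it.

First, let $\zeta$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and put $h_k(x)=h(x)\zeta\{k(x-1/2)\}$.
The difference $h_k-h_{k/2}$ is a rescaled fixed bump, with $\W_r$-norm at most $C_rk^{r-b}$.
Summing over dyadic scales gives, for $r>1/2$ and $k,m\ge1$,
\begin{equation}\label{eq:h1}
\|h-h_k\|\le Ck^{-b},\qquad\|h_k\|_{\W_r}\le C_rk^{r-b},\qquad K_q(h,m)\le C_qm^{-2b}.
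\end{equation}

Second, the Legendre polynomials $\mathsf P_{2j}$ satisfy the classical formula
\[
\int_0^1x^\nu\mathsf P_{2j}(x)\,dx=\frac{\nu(\nu-2)\cdots(\nu-2j+2)}{(\nu+1)(\nu+3)\cdots(\nu+2j+1)}.
\]
For $\nu=b-1/2$ this has exact order $j^{-b-1}$ in absolute value.
By Parseval's identity and scaling, $\dist_J(h,\mathcal P_r)^2\ge c(\ell/r)^{2b}$ on an interval $J$ of length $\ell$ centred at $1/2$.
Apply this with $r=q+d$ in the second part of \eqref{eq:Klower}.
For $P\in\mathcal P_d$ and $a>0$ we obtain
\begin{equation}\label{eq:h2}
K_q(P+ah,m)\ge c_{b,d}\,a^2m^{-2b},\qquad(m,q)\in\Theta.
\end{equation}

Third, for $\vartheta\ge1$,
\begin{equation}\label{eq:h3}
K_q(h,m/\vartheta)\le\vartheta^{2b}K_q(h,m).
\end{equation}
To see this, take a competitor $g$ for the right side, and use $\vartheta^{b-1/2}g\{1/2+(x-1/2)/\vartheta\}$ on the left.
This transformation leaves $h$ unchanged.

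\subsubsection{Fast growth over a long range}

Choose $\delta\in(0,1)$ and $s_2$ such that $\vartheta=(1+\delta)^{s_1}$ satisfies $(\vartheta-1)/\delta>s_2>s_L$.
Fix $P\in\mathcal P_d$, and put
\[
f_k=P+ah_k,\qquad a=k^{b-\beta}/\log k,\qquad\mu=\mu(u)=(a^2u)^{s_1}.
\]
By \eqref{eq:h1}, $f_k\to P$ in $\W_\beta$ as $k\to\infty$.
Let $\mathcal U_k$ be the set of $u$ such that
\[
\log k\le\mu\le k/\log k,\qquad|\log(u\mu^{-2q-1})|\ge\sqrt{\log k}\quad\text{for }q=1,\dots,d.
\]
Each $\log(u\mu^{-2q-1})$ is affine in $\log u$, with slope less than $-1/2$.
So $\mathcal U_k$ is a union of at most $d+1$ intervals, and
\begin{equation}\label{eq:window}
\sum_{n\in\mathcal U_k}\frac1n=\frac{1+o(1)}{s_1}\log k,\qquad\sup\mathcal U_k\le k^{2\beta+1+o(1)}.
\end{equation}
We claim that $s_{f_k}(u,\delta)>s_2$ on $\mathcal U_k$ for large $k$.
The estimates below are uniform over $\mathcal U_k$, with constants that may depend on $P$, $b$ and $\delta$.

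We have $ua^2=\mu^{2b+1}$, so $ua^2\|h-h_k\|^2\le C\mu(\mu/k)^{2b}=o(\mu)$.
Taking $(m,q)=(\mu,d)$ in \eqref{eq:Phi} shows that $\Phi_{f_k}\{(1+\delta)u\}\le C\mu$.
Now let $(m,q)$ attain this infimum.
Then $qm\le C\mu$ and $uK_q(P+ah,m)\le C\mu$.
By \eqref{eq:h2}, $m\ge c\mu$, and hence $q\le C$.
The triangle inequality and \eqref{eq:h1} then give $uK_q(P,m)\le C\mu$.

If $P\in\mathcal P_q$, then $K_q(P,\cdot)=0$.
Otherwise $q<d$, and $K_q(P,m')\asymp\mu^{-2q}$ for $m'\in\{m,m/\vartheta\}$, by \eqref{eq:Klower} and the choice $g=P$.
In that case $u\mu^{-2q-1}\le C$, and the definition of $\mathcal U_k$ forces $u\mu^{-2q-1}=o(1)$.
In both cases $uK_q(P,m')=o(\mu)$, and therefore
\[
uK_q(f_k,m')=ua^2K_q(h,m')+o(\mu),\qquad m'\in\{m,m/\vartheta\}.
\]
For large $k$ we have $(m/\vartheta,q)\in\Theta$.
Since $1+\delta=\vartheta^{2b+1}$, \eqref{eq:h3} yields
\begin{align*}
\Phi_{f_k}\{(1+\delta)u\}&=c_qm+\vartheta^{2b+1}ua^2K_q(h,m)+o(\mu)\\
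&\ge\vartheta\{c_qm/\vartheta+ua^2K_q(h,m/\vartheta)\}+o(\mu)\ge\vartheta\,\Phi_{f_k}(u)+o(\mu).
\end{align*}
Moreover $\Phi_{f_k}(u)\ge m/(1+\delta)\ge c\mu$. The claim follows.

\subsubsection{Generic functions}

For $j\in\mathbb N$, let $\mathcal O_j$ be the set of $f\in\W_\beta$ such that, for some $N>j$,
\[
\frac1{\log N}\sum_{n\le N}\frac{1\{s_f(n,\delta)>s_2\}}n>\frac1{s_1(2\beta+1)}-\frac1j.
\]
This set is open, because $|\Phi_f(u)^{1/2}-\Phi_g(u)^{1/2}|\le\sqrt u\,\|f-g\|$.
It is dense, by the claim, \eqref{eq:window} and the density of polynomials in $\W_\beta$.
A generic $f$ lies in every $\mathcal O_j$ and in none of the closed, nowhere dense sets $\mathcal P_d$.
For such $f$, \eqref{eq:dich} gives $\Delta_f\{\hat{\mathcal C}(L)\}\ge1/\{s_1(2\beta+1)\}$.
Intersecting over a sequence $s_1\downarrow s_L$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:opt}}

\subsubsection{The lower bound}

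We use the random-sign mixtures of minimax testing \citep{IS}, as do \citet{BN}, but over a whole range of sample sizes at once.
Fix a polynomial $P$ and $\delta\in(0,1/2)$. For $\theta$ uniform on $\{-1,1\}^k$ put
\[
f_\theta(x)=P(x)+a\sum_{l=1}^k\theta_l\sqrt2\cos(\pi lx),\qquad a=k^{-\beta-1/2}/\log k.
\]
Then $\|f_\theta-P\|_{\W_\beta}\le C/\log k$.
Consider the sample sizes
\begin{equation}\label{eq:win2}
k^{2\beta+\delta}\le n\le k^{2\beta+1/2}.
\end{equation}
As $n>k$, the functions $\sqrt2\cos(\pi lx)$, $l\le k$, are orthonormal for $\|\cdot\|_n$.
All limits below are as $k\to\infty$, uniformly over \eqref{eq:win2}.

Let $\mathcal L_\theta=d\PP_{f_\theta}/d\PP_P$ and $w=na^2\le k^{-1/2}/\log^2k$. Then
\[
\EE_P\mathcal L_\theta^2=e^{kw},\qquad\EE_P(\EE_\theta\mathcal L_\theta)^2=(\cosh w)^k\le e^{kw^2/2}\to1.
\]
So the mixture $\EE_\theta\PP_{f_\theta}$ approaches $\PP_P$ in total variation.
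Choose $\eps>0$ with $(2\beta+\delta)(1-2\eps)>2\beta$, so that $n^{-1+2\eps}=o(ka^2)$.
The hypothesis on $R_n$ gives $\EE_\theta\PP_{f_\theta}(R_n^2>ka^2/16)\to0$.

For a fixed centre $T$, any two $\theta$ with $\|f_\theta-T\|_n^2\le ka^2/16$ differ in at most $k/16$ coordinates.
By Hoeffding's inequality, the set of such $\theta$ has probability at most $e^{-k/3}$.
The Cauchy--Schwarz inequality then gives
\[
\EE_\theta\EE_P\big[\mathcal L_\theta\,1\{\|f_\theta-T_n\|_n^2\le ka^2/16\}\big]\le(e^{kw}e^{-k/3})^{1/2}\to0.
\]
Together, these bounds show that $\EE_\theta\PP_{f_\theta}(f_\theta\in\mathcal C_n)\to0$.
Sum over \eqref{eq:win2} with weights $1/n$, and put $N=\lfloor k^{2\beta+1/2}\rfloor$.
For some $\theta$,
\[
\frac1{\log N}\sum_{n\le N}\frac1n\PP_{f_\theta}(f_\theta\notin\mathcal C_n)\ge\frac{1/2-\delta}{2\beta+1/2}-o(1).
\]
Since $\delta$ and $P$ are arbitrary, for each $j$ the set of $f\in\W_\beta$ for which this average exceeds $1/(4\beta+1)-1/j$ for some $N>j$ is dense.
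It is also open, because $f\mapsto\PP_f(\|f-T_n\|_n>R_n)$ is lower semicontinuous by Fatou's lemma.
Intersecting over $j$ proves (a).

\subsubsection{The corrected radius}

Define
\[
\Psi_f(u)=\inf_{(m,q)\in\Theta}\{p(m,q)+uK_q(f,m)\}.
\]
This function is concave, non-decreasing and at least one.
Taking $q=\lceil\beta\rceil$ and $m=u^{2/(4\beta+1)}$ shows that, uniformly over $\W_\beta(M)$,
\begin{equation}\label{eq:Psi}
\Psi_f(u)=O(u^{1/(4\beta+1)}\log u)=o(u^{1/3}).
\end{equation}
So the infimum defining $\Psi_f(n)$ may be taken over $\tilde\Theta_n$.

On $\tilde\Theta_n$ we have $q^2m\le n^{2/3}$ and $p_0\le3p/2$.
Also $q^4m^2/n\le p/\log^4(em)\le\eps p+C_\eps$, and $|\hat\sigma^2-1|\tr\bS=O_P(n^{-1/6})\,p$.
Lemmas~\ref{lem:disc} and~\ref{lem:noise} therefore give, throughout $\tilde\Theta_n$ and with probability at least $1-\gamma$,
\begin{equation}\label{eq:V}
\big|V-|\bxi|^2-A\big|+|A-nK_q(f,m)|\le\eps(p+A)+C.
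\end{equation}
Let a tilde denote evaluation at $(\tilde m,\tilde q)$, with $\tilde K=K_{\tilde q}(f,\tilde m)$.
This pair minimises $V+\hat\sigma^2p$, so \eqref{eq:V} implies
\[
\Psi_f(n)\le\tilde p+n\tilde K\le(1+\eps)\Psi_f(n)+C,\qquad\tilde p+\tilde A\le2\Psi_f(n)+C.
\]
By \eqref{eq:Z} we also have $\hat V-|\bxi|^2\doteq\hat A$.

These bounds and \eqref{eq:rad} show that $n\tilde R_n^2$ is at most a constant, depending only on $L$, times $\Phi_f(n)+\{\Psi_f(n)+C\}\log n$.
With \eqref{eq:Phibound} and \eqref{eq:Psi}, this proves the claim on the radius.
Since $\tilde R_n^2\ge L^2\hat R_n^2+\hat\sigma^2n^{-1}\log n$, uniform coverage over $\W_\beta(M)\cap\mathcal M_n$ follows from Theorem~\ref{th:honest}(b).

It remains to bound the failure rate.
Fix $f\in\W_\beta$ and $s_0,\delta\in(0,1)$, and define $s^\Psi$ from $\Psi_f$ as in \eqref{eq:s}.
Consider the $n$ with $s^\Psi(n,-\delta)\le s_0$.
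The argument of \eqref{eq:envelope} gives $n\tilde K\le(s_0+\eps)\Psi_f(n)+C$.
Taking $\eps=(1-s_0)/2$ yields $\tilde p\ge\eps\Psi_f(n)-C$.
Since $\tilde p\ge1$, it follows that $\tilde p+\tilde A\le C\tilde p$.
Now use \eqref{eq:rad}, \eqref{eq:V}, \eqref{eq:lossA} and $\hat V-|\bxi|^2\doteq\hat A$, each with $\eps=1/4$.
With probability at least $1-\gamma$,
\begin{align*}
n\tilde R_n^2&\ge\hat G+2\hat A-\tfrac34\hat H-3(\tilde p+\tilde A)+\tfrac12\tilde p\log n-C\\
&\ge\hat A+\tfrac14\hat H+\tilde p\,(\tfrac12\log n-C)\ \ge\ n\|\hat f-f\|_n^2
\end{align*}
for all large such $n$.
As $\gamma$ is arbitrary, the coverage tends to one along these sample sizes.
Lemma~\ref{lem:growth}, applied to $\Psi_f$ with $\tau=1/(4\beta+1)$, bounds the contribution of the others.
Letting $\delta\downarrow0$ and $s_0\uparrow1$ gives $\Delta_f\{\tilde{\mathcal C}(L)\}\le1/(4\beta+1)$.\qed

\end{document}
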